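\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\BRW}{BRW}

\begin{document}
\title[Ends of branching random walks]{A short proof of the Candellero--Roberts theorem on ends of branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J10, 60J80.}
\keywords{Branching random walk, trace, ends, Green function.}

\begin{abstract}
We simplify the proof of the criterion of Candellero and Roberts for the trace of a branching random walk to have infinitely many ends. We then show by example that their summability condition cannot be dropped, which answers a question from their paper.
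\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite, locally finite graph, let $P$ be the transition kernel of an irreducible random walk on $G$, and let $\mu$ be an offspring distribution with $\mu(0)=0$ and mean $m\in(1,\infty)$. The branching random walk $\BRW(G,\mu,P)$ starts from a single particle at a vertex $v$. At each time step every particle is replaced by a $\mu$-distributed number of children, and each child takes one $P$-step from the position of its parent, all these choices being independent. The visited vertices and traversed edges form a random subgraph of $G$, the \emph{trace}.

Write $\P$ for the law of the process, $p_n(x,y)$ for the $n$-step transition probabilities of $P$, and $\rho=\limsup_n p_n(v,v)^{1/n}$ for the spectral radius. The BRW is \emph{transient} if almost surely no vertex receives infinitely many visits. This happens exactly when $m\leq1/\rho$: see \citet{BP} for $m\neq1/\rho$, and \citet{GaM} for the \emph{critical} case $m=1/\rho$.

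\citet{BM} asked whether the trace of a transient BRW on a Cayley graph has infinitely many ends. \citet{GiM} proved this for symmetric walks on planar hyperbolic Cayley graphs, and \citet{H} for simple random walk on every unimodular transitive graph. Both proofs rely on the mass-transport principle.

The following criterion requires no homogeneity of the graph, and so is not contained in those results. Call $P$ \emph{quasi-symmetric} if there is a constant $C$ with $p_n(x,y)\leq Cp_n(y,x)$ for all $x$, $y$ and $n$.

\begin{theorem}[\citealp{CR}]\label{main}
If $P$ is quasi-symmetric and
\begin{equation}\label{hyp}
\sum_{n=0}^\infty (n+1)m^np_n(v,v)<\infty,
\end{equation}
then almost surely the trace of $\BRW(G,\mu,P)$ has infinitely many ends.
\end{theorem}

Our purpose is to give a simpler proof. Candellero and Roberts first show that two independent BRWs, started from an arbitrary pair of vertices $x,y$, have finitely many common vertices in expectation. This calls for the convergence of $\sum_n(n+1)m^np_n(x,y)$ for every pair, which has to be deduced from \eqref{hyp} by irreducibility. They then restart the process at a stopping time and apply their estimate to each pair of particles.

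We keep their two underlying ideas, which are to reverse a path and to count common vertices by a first moment. The simplification is that the process never has to be restarted. Given a finite history $A$, the descendants of any one particle visit a vertex $x$ with probability at most
\[
\P(\text{the whole BRW visits }x)/\P(A),
\]
wherever that particle may be. This bound replaces the result on two BRWs, the off-diagonal series and the appeal to irreducibility, and it is applied at a deterministic time. Only one sum, based at $v$, is left to compute. The proof is in Section~\ref{proof}.

One might hope to remove that sum as well, and argue from quasi-symmetry and transience alone. In Section~\ref{example}, which is not needed for Theorem~\ref{main}, we show that this is impossible.

\begin{proposition}\label{oneend}
There is a critical $\BRW(G,\mu,P)$, with $P$ quasi-symmetric, $\rho=4/5$ and $\sum_n m^np_n(v,v)<\infty$, whose trace almost surely has exactly one end.
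\end{proposition}

This answers the open problem in \citet[Section 5]{CR}. We know of no earlier solution.

\section{Preliminaries}

\subsection{The mean number of visits}
A particle at $y$ has on average $mP(y,x)$ children at $x$. By induction, the mean number of particles at $x$ at time $n$ is $m^np_n(v,x)$. Hence
\[
g(x)=\sum_{n=0}^\infty m^np_n(v,x)
\]
is the mean total number of visits to $x$, and in particular $\P(x\text{ is visited})\leq g(x)$.

The population size never decreases, and at each step it increases with conditional probability at least $1-\mu(1)>0$. It therefore tends to infinity almost surely. We count each particle among its own descendants.

\subsection{Rays and ends}
A \emph{ray} is a one-way infinite path without repeated vertices. Two rays belong to the same \emph{end} when some ray meets both of them infinitely often. If deleting a finite set $F$ of vertices leaves tails of two rays in different components, then they belong to different ends, since no ray can pass through $F$ infinitely often. By K\H{o}nig's lemma, every infinite, connected, locally finite graph contains a ray.

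\section{Finite histories, and a proof of Theorem \ref{main}}\label{proof}

A \emph{history} of length $n$ is an event of positive probability that specifies the family tree and the positions of all particles up to time $n$. There are countably many histories of length $n$, and almost surely one of them occurs.

\begin{proof}[Proof of Theorem \ref{main}]
By quasi-symmetry and \eqref{hyp},
\begin{equation}\label{square}
\sum_x g(x)^2\leq C\sum_{i,j\geq0}m^{i+j}\sum_x p_i(v,x)p_j(x,v)
=C\sum_{n\geq0}(n+1)m^np_n(v,v)<\infty .
\end{equation}
In particular $g$ is finite, so almost surely each vertex is visited finitely often.

Condition on a history $A$ of length $n$. Give the $k$ particles alive at time $n$ different colours, which their descendants inherit. The colours evolve independently, and each of them visits $x$ with probability at most $\P(x\text{ is visited}\mid A)\leq g(x)/\P(A)$. Therefore
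\begin{equation}\label{two}
\E\bigl[\#\{\text{vertices visited by two or more colours}\}\bigm| A\bigr]
\leq\binom k2\sum_x\frac{g(x)^2}{\P(A)^2}<\infty .
\end{equation}

Delete from the trace these vertices and those visited before time $n$, almost surely a finite set. Every remaining vertex has exactly one colour. Every remaining edge joins the positions of a coloured parent and its child, so its endpoints have the same colour. Before the deletion, each colour traced out a connected subgraph, which is infinite because there are infinitely many particles of that colour and only finitely many at each vertex. So each colour contains a ray, and the deletion leaves tails of these $k$ rays in different components.

Thus almost surely, for every $n$, the trace has at least as many ends as there are particles at time $n$. Let $n\to\infty$.
\end{proof}

\begin{remark}
Quasi-symmetry was used only in the form $p_n(v,x)\leq Cp_n(x,v)$, with $v$ the starting vertex. For a reversible walk this asks only that the reversible measure be bounded above. After \eqref{square}, the only information used about $P$ is that $\sum_xg(x)^2<\infty$. For critical BRW this is the condition of \citet[Theorem 4.3]{CR}, so that theorem is proved too.
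\end{remark}

\begin{remark}
The proof in fact gives continuum many ends. The trace of each infinite line of descent contains a ray. Two distinct lines receive different colours once $n$ is large, so their rays belong to different ends. There are continuum many lines, since almost surely every particle has a descendant with at least two children.
\end{remark}

\section{A one-ended example, and an open problem}\label{example}

\citet{HL} showed that the limit set of a transient BRW on a homogeneous tree has at most half the dimension of the boundary. This suggests that a critical BRW visits about $\sqrt N$ vertices of a sphere of size $N$. Two independent uniform samples of that size meet with probability bounded away from zero, so we look for a walk whose position within each sphere is uniform. A related device, adding expanders to the levels of a tree, was used for another purpose by \citet{BK}.

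Take disjoint sets $L_0=\{v\},L_1,L_2,\ldots$ with $|L_k|=4^k$, and form $G$ by joining every vertex of $L_k$ to every vertex of $L_{k+1}$. Vertices and particles in $L_k$ have \emph{height} $k$. From height $k\geq1$, the walk moves to a uniform vertex of $L_{k+1}$ with probability $4/5$, and to a uniform vertex of $L_{k-1}$ with probability $1/5$. From $v$ it moves to a uniform vertex of $L_1$. This walk is reversible for the measure giving mass $4/5$ to $v$ and mass $1$ to every other vertex, so it is quasi-symmetric with $C=5/4$. Let $\mu(1)=3/4$ and $\mu(2)=1/4$, so that $m=5/4$.

For $j,k\geq1$, let $K(j,k)$ be the mean number of descendants at height $k$, over all times, of a particle at height $j$, when lines of descent are discarded on reaching height $0$. A particle of positive height has on average one child a level higher and $1/4$ of a child a level lower. An $n$-step path of positive heights from $j$ to $k$ has $(n-k+j)/2$ downward steps, so it contributes $2^{k-j}2^{-n}$ to $K(j,k)$. Simple random walk on $\Z$ started from $j$ makes on average $2\min(j,k)$ visits to $k$ before hitting $0$, and hence
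\begin{equation}\label{K}
K(j,k)=2^{k-j+1}\min(j,k).
\end{equation}

We begin with a standard second moment estimate.

\begin{lemma}\label{many}
Let $k\geq h\geq1$. With probability at least $\delta=1/104$, a particle at height $h$ has at least $2^{k-h}$ descendants at height $k$.
\end{lemma}

\begin{proof}
Discard lines of descent when they go below height $h$. Shifting heights, we may then assume that $h=1$. The number $M$ of remaining descendants at height $k$ has mean $K(1,k)=2^k$.

Now $M^2$ counts ordered pairs of such descendants. Pairs in which one is a descendant of the other contribute at most $2K(1,k)K(k,k)$ to its mean. We group the other pairs by their last common ancestor. A particle at height $j$ has two children with probability $1/4$, and in that case their contributions to $M$ are independent, each with mean at most $K(j,k)$. So by \eqref{K},
\begin{align*}
\E[M^2]&\leq 2K(1,k)K(k,k)+\sum_{j\geq1}K(1,j)K(j,k)^2\\
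&\leq 4k2^k+4^{k+1}\sum_{j\geq1}j^22^{-j}\leq26\cdot4^k .
\end{align*}
The Paley--Zygmund inequality gives $\P(M\geq\E[M]/2)\geq\E[M]^2/(4\E[M^2])\geq\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneend}]
We first check that the BRW is transient and critical. Let $f_n$ be the probability that the walk from $v$ first returns to $v$ at time $n$. Let $q_n$ be the probability that simple random walk on $\Z$ goes from $1$ to $1$ in $n$ steps without hitting $0$. The path count above gives $m^{n+2}f_{n+2}=\frac54\cdot q_n\cdot\frac14$. Since $\sum_nq_n=2$, we have $\sum_nm^nf_n=5/8$, and splitting paths at their returns to $v$ yields
\[
g(v)=\sum_nm^np_n(v,v)=\frac1{1-5/8}<\infty .
\]
Thus $\rho\leq1/m$. As $q_{2n}=\frac1{n+1}\binom{2n}n4^{-n}$ decays only polynomially, $\rho=1/m=4/5$. Moreover $g(x)m^lp_l(x,v)\leq g(v)$ for all $x$ and $l$, so $g$ is finite and the BRW is transient.

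Next we show that any two families meet. Condition on a history of length $n$, choose two particles alive at time $n$, and colour their descendants red and blue. Let $R_k$ and $B_k$ be the total numbers of red and blue particles at height $k$. We claim that
\begin{equation}\label{limsup}
\limsup_{k\to\infty}4^{-k}R_kB_k>0\qquad\text{almost surely.}
\end{equation}
Fix $r$, and wait until the first odd time at which there are at least $r$ particles of each colour. By parity all heights are then positive; let $h$ be the largest. Form $r$ disjoint red--blue pairs. For each $k\geq h$, Lemma~\ref{many} shows that with probability at least $\delta^2$ both members of a given pair have at least $2^{k-h}$ descendants at height $k$. By Fatou's lemma, with probability at least $\delta^2$ this happens for infinitely many $k$. The pairs evolve independently, so \eqref{limsup} fails with probability at most $(1-\delta^2)^r$. Letting $r\to\infty$ proves the claim.

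Now condition also on the whole family tree and all the heights. The positions of the particles of height greater than $n$ are then independent and uniform in their levels. For $k>n$, let $I_k$ be the number of red--blue pairs occupying the same vertex of $L_k$, not necessarily at the same time. This is a sum of pairwise independent indicators, with total mean $\lambda_k=4^{-k}R_kB_k$. Its second moment is therefore at most $\lambda_k+\lambda_k^2$, and by Cauchy--Schwarz it is positive with probability at least $\lambda_k/(1+\lambda_k)$. The $I_k$ are independent, so by \eqref{limsup} and the second Borel--Cantelli lemma, almost surely some vertex is visited by both colours.

There are countably many histories, so almost surely the families of any two particles of the same generation meet. Given a finite set $F$ of vertices, use transience to choose $n$ such that $F$ is not visited from time $n$ onwards. The families of the particles alive at time $n$ have connected traces which avoid $F$, intersect pairwise, and cover all but finitely many vertices of the whole trace. Hence deleting any finite set from the trace leaves exactly one infinite component. For a connected, locally finite graph this is equivalent to having one end \citep[Section 21]{W}.
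\end{proof}

Our graph has unbounded degrees, and the walk on it is not simple random walk. This leaves a narrower version of the question of Candellero and Roberts.

\medskip
\noindent\textbf{Open problem.} Can the trace of critical BRW be almost surely one-ended for simple random walk on a graph of bounded degree with $\rho<1$?

\end{document}
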